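\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem*{assumR}{Assumption [R]}
\newtheorem*{assumG}{Assumption [G]}
\newtheorem*{assumN}{Assumption [N]}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\X}{\boldsymbol{\mathcal{X}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sF}{\mathsf{F}}
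\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sV}{\mathsf{V}}

\begin{document}

\title{Stochastic recursions on directed random graphs\\ without contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Markov chains on sparse directed random graphs in which each vertex updates its value from the values of its inbound neighbors. Fraiman, Lin and Olvera-Cravioto showed that such a chain follows a branching distributional recursion for any fixed number of steps, and they identified its stationary marginals when the update is a contraction. We remove the contraction and Lipschitz conditions for updates with a bounded transition density, which includes all finite-state updates, on configuration models and rank-1 inhomogeneous digraphs with finite mean degree. From every initial state, the empirical distribution follows the branching recursion at most times. Consequently, every stationary distribution is described by the solution of the fixed-point equation whenever that solution is globally attracting. Under an arbitrarily small amount of noise, the recursion is followed at all times after a bounded burn-in, with exponentially small failure probability per step. This gives convergence uniformly in time for globally stable solutions, and exponentially long lifetimes for locally stable ones.
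\end{abstract}

\section{Introduction}

This work is motivated by a common practice: to predict the long-run behavior of a Markov chain on a large sparse directed graph, one solves a branching distributional fixed-point equation. A small example shows what has to be justified. Give each of $n$ vertices three inbound neighbors and a vote in $\{-1,1\}$. At each step, every vertex adopts the majority vote of its inbound neighbors and reverses it with probability $\theta$. If the three inputs are independent with mean $m$, the new vote has mean
\begin{equation}\label{eq:Majority}
(1-2\theta)\,\frac{3m-m^3}{2}.
\end{equation}
On a locally tree-like graph with i.i.d.\ initial votes, this computation is correct for a bounded number of steps. After order $\log n$ steps, however, each vote can depend on the whole graph, and the local structure no longer gives any reason for the inputs to be independent.

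A general framework for this question was given by Fraiman, Lin and Olvera-Cravioto \cite{FLO}. Their main theorem concerns Lipschitz recursions on graphs that can be coupled with a marked Galton-Watson tree. It shows that the law $\mu_{k,n}$ of a typical vertex at a \emph{fixed} time $k$ converges to a law $\nu_k$ computed on the tree. It also shows that $\nu_k$ converges as $k\to\infty$ if
\begin{equation}\label{eq:Contraction}
c^p:=E\left[(\cN_1\,\sigma_-(\X_1)\,\sigma_+(\X_1))^p\right]<1,
\end{equation}
where $\cN_1$ and $\X_1$ are the offspring number and mark of a non-root node, and $\sigma_\pm$ are Lipschitz constants. The two limits are exchanged under the further condition that the recursion is a contraction on the graph itself. The majority model satisfies neither contraction condition.

Our aim is to connect the chain with the fixed-point equation without any contraction. We show that on the random graphs that motivate \cite{FLO}, correlations among the inputs of a vertex cannot persist, however strong the interaction and however the chain is started. The long-run behavior of the chain can then be read from the distributional recursion alone.

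Finite-time limits of interacting processes on sparse graphs are known in great generality \cite{LRW,GR}, while their long-time behavior is among the open directions in the survey \cite{Ramanan}. The long-time results known to us rely on additional structure. Contraction is used in \cite{FLO,FLO2}, and a free energy attached to a Gibbs specification is used in \cite{Shriver,HR}. Closest to our setting, Chatterjee and Durrett \cite{CD} and Mountford and Valesin \cite{MV} used duality to show that the threshold contact process on a random digraph keeps its predicted density for an exponentially long time. In physics, the distributional recursion is known as the annealed approximation \cite{DP}, and it is routinely applied to stationary states of asymmetric networks \cite{DGZ,NB}. Fixed configurations of sparse Boolean networks are studied in \cite{MTBD}.

Our proofs start from an entropy inequality for labelings of a random graph. It is a directed version of the first moment bounds of Bowen \cite{Bowen}, Bordenave and Caputo \cite{BC}, and Backhausz and Szegedy \cite{BS}; see also \cite{BBS}. We apply it after resampling the configuration from its one-vertex marginals. This bounds the dependence among the inputs of a vertex by the amount of information about its present marginal that cannot be recovered from future observations. With noise, we show that this amount vanishes by combining the merging argument of Blackwell and Dubins \cite{BD} with Witsenhausen's tensorization of maximal correlation \cite{Wits}. Without noise, we use an energy increment argument in the spirit of \cite{FK}.

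Section~\ref{S.Structure} describes the recursions and the graphs, and Section~\ref{S.Main} states the main theorem. Section~\ref{S.Solutions} gives applications and shows why the hypotheses are needed. The proofs are in Section~\ref{S.Proofs}, and the appendix verifies the graph assumption for inhomogeneous random digraphs.

\subsection{Structure of the recursions}\label{S.Structure}

\subsubsection{The chain on a fixed graph}

We follow the notation of \cite{FLO}. Consider a directed multigraph on $\{1,\dots,n\}$ in which the inbound edges of each vertex are numbered. Vertex $i$ has a mark $\x_i=(d_i^-,d_i^+,\mathbf a_i)\in\mathcal S=\mathbb N\times\mathbb N\times\mathcal S'$, which consists of its in-degree, its out-degree and an attribute in a Polish space $\mathcal S'$. The chain $\mathbf R^{(k)}=(R_i^{(k)})_{i\le n}$ evolves according to
\[
V_i^{(k)}=g(R_i^{(k)},\x_i),\qquad
R_i^{(k+1)}=\Phi\left(\x_i,\zeta_i^{(k)},\{V_j^{(k)},\xi_{j,i}^{(k)}:j\to i\}\right).
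\]
Here the vertex noises $\zeta$ and the edge noises $\xi$ are independent i.i.d.\ families, with a separate noise for each parallel edge. The values $R_i^{(k)}$ and the messages $V_i^{(k)}$ lie in closed sets $\sR,\sV\subseteq\mathbb R$. The map $\Phi$ may depend on the order of its inputs. For $\mathbf v\in\sV^{d^-}$, let $\kappa(\x,\mathbf v)$ be the law of $\Phi(\x,\zeta,\{v_j,\xi_j:1\le j\le d^-\})$.

\begin{assumR}\leavevmode
\begin{enumerate}[label=\arabic*)]
\item The function $g$ is continuous, and $\kappa(\x,\mathbf v)$ is weakly continuous in $(\x,\mathbf v)$.
\item There are a probability measure $\pi$ on $\sR$ and $M<\infty$ such that $\kappa(\x,\mathbf v)\le M\pi$ for all $(\x,\mathbf v)$.
\end{enumerate}
\end{assumR}

\begin{examples}\label{Ex.Models}\leavevmode
\begin{enumerate}[label=\arabic*.,leftmargin=5mm]
\item \textit{Finite-state recursions.} If $\sR$ is finite, then [R](2) holds with $\pi$ uniform. If $\sV$ is also finite and $\mathcal S'$ is discrete, then [R](1) is automatic. This covers majority dynamics with or without noise, kinetic Ising models, and Boolean networks whose truth tables are the attributes.
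\item \textit{Additive noise.} Assumption [R] holds if $g$ is continuous and $\Phi=\phi(\x,\mathbf v)+\zeta$, where $\phi$ is bounded and continuous and $\zeta$ is Gaussian with any positive variance. One can take $\pi$ to be a Laplace distribution.
\end{enumerate}
\end{examples}

\subsubsection{The random graph}

Given marks with $\sum_i d_i^-=\sum_i d_i^+$, the \emph{directed configuration model} gives vertex $i$ a numbered list of $d_i^-$ inbound half-edges, as well as $d_i^+$ outbound half-edges. It then matches the inbound and outbound half-edges uniformly at random. The graph $G_n$ that carries our chain may be a small perturbation of this model.

\begin{assumG}
There is a law $\upsilon$ on $\mathcal S$ under which $d^-$ and $d^+$ have the same mean $\bar d\in(0,\infty)$, and $G_n$ can be coupled with a graph $G_n'$ such that:
\begin{enumerate}[label=\arabic*)]
\item Given its marks, $G_n'$ is a directed configuration model. In probability, the empirical law of its marks converges weakly to $\upsilon$ and its average degree converges to $\bar d$.
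\item $G_n$ is obtained from $G_n'$ by adding or deleting $o_P(n)$ edges. The attributes are kept, and so is the numbering at unaffected vertices.
\end{enumerate}
\end{assumG}

This includes the directed Erd\H os-R\'enyi, Chung-Lu and Norros-Reittu graphs, as shown in the appendix. We write $\mathbf P_n$ and $\mathbf E_n$ for probability and expectation given $G_n$, and we add a superscript $\mathbf r$ when $\mathbf R^{(0)}=\mathbf r$. A statement about $G_n$ holds \emph{with high probability} if it holds on an event whose probability tends to one.

\section{Characterizing the long-time behavior}\label{S.Main}

Let $\X_\emptyset$ have law $\upsilon$, let $\X_1$ have the size-biased law $d^+\upsilon(d\x)/\bar d$, and let $\cN_\emptyset$ and $\cN_1$ be their in-degrees. These describe the root and the other nodes of the limiting delayed Galton-Watson tree. For a law $\eta$ on $\sV$, take $\{\mathcal V_j\}$ i.i.d.\ with law $\eta$, independent of the marks and noises, and set
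\begin{align*}
T\eta&=\text{law of }\ g\big(\Phi(\X_1,\zeta,\{\mathcal V_j,\xi_j:1\le j\le\cN_1\}),\X_1\big),\\
T_*\eta&=\text{law of }\ \Phi(\X_\emptyset,\zeta,\{\mathcal V_j,\xi_j:1\le j\le\cN_\emptyset\}).
\end{align*}
Both maps are weakly continuous by [R](1). The branching fixed-point equation is $\eta=T\eta$.

For an initial law $\mu_0$ on $\sR$, let $\eta_0$ be the law of $g(R,\X_1)$ with $R\sim\mu_0$ independent of $\X_1$. Put $\eta_k=T^k\eta_0$, $\nu_0=\mu_0$ and $\nu_{k+1}=T_*\eta_k$. These $\nu_k$ are the limits found in \cite{FLO}.

\begin{defn}
A solution $\eta^*=T\eta^*$ is \emph{stable} if $T^k\eta\to\eta^*$ uniformly over $\eta$ in some weak neighborhood of $\eta^*$. It is \emph{globally attracting} if $T^k\eta\to\eta^*$ weakly for every $\eta$.
\end{defn}

Let $d_p$ be the Wasserstein metric of order $p\ge1$. Let $\sd$ be the Wasserstein metric for the cost $|x-y|\wedge1$, which metrizes weak convergence. With $l_n$ the number of edges, the empirical laws of the values and of the messages are
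\[
\sL_{k,n}=\frac1n\sum_{i=1}^n\delta_{R_i^{(k)}},\qquad
\sH_{k,n}=\frac1{l_n}\sum_{i=1}^n d_i^+\,\delta_{V_i^{(k)}}.
\]
Then $\mu_{k,n}=\mathbf E_n[\sL_{k,n}]$ is the law of a uniformly chosen vertex given the graph. The error of the branching recursion at step $k$ is
\[
\Delta_{k,n}=\sd(\sH_{k+1,n},T\sH_{k,n})+\sd(\sL_{k+1,n},T_*\sH_{k,n}).
\]
Parts (B) and (C) of the theorem need some noise, which may be arbitrarily weak and may be absent at some vertices.

\begin{assumN}
There are $\delta\in(0,1)$ and a Borel set $\mathcal B\subseteq\mathcal S$ with $E[\cN_1 1(\X_1\in\mathcal B)]<1$ such that, for each $\x\notin\mathcal B$, some probability measure $\pi_\x$ satisfies $\kappa(\x,\mathbf v)\ge\delta\pi_\x$ for all $\mathbf v$.
\end{assumN}

For instance, Example~\ref{Ex.Models}(2) satisfies [N] with $\mathcal B$ empty.

\begin{theorem}\label{T.Main}
Suppose Assumptions {\rm[R]} and {\rm[G]} hold, and fix $\epsilon>0$.
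\begin{enumerate}[label=\Alph*),leftmargin=*]
\item There is $N<\infty$ such that, with high probability,
\[
\sup_{\mathbf r\in\sR^n}\ \frac1N\sum_{k=1}^N\mathbf E_n^{\mathbf r}[\Delta_{k,n}]\le\epsilon.
\]
\item If {\rm[N]} holds, there are $k_0<\infty$ and $\gamma>0$ such that, with high probability,
\[
\sup_{\mathbf r\in\sR^n}\ \sup_{k\ge k_0}\ \mathbf P_n^{\mathbf r}(\Delta_{k,n}>\epsilon)\le e^{-\gamma n}.
\]
\item Suppose that {\rm[N]} holds, that the initial values are i.i.d.\ with law $\mu_0$ and independent of the graph, and that $\eta_k$ converges to a stable solution $\eta^*$. Then there is $\gamma>0$ such that, with high probability,
\[
\mathbf P_n\Big(\max_{0\le k\le e^{\gamma n}}\sd(\sL_{k,n},\nu_k)>\epsilon\Big)\le e^{-\gamma n}.
\]
If $\eta^*$ is also globally attracting, then for some $\gamma>0$, with high probability,
\[
\sup_{k\ge0}\ \mathbf P_n\big(\sd(\sL_{k,n},\nu_k)>\epsilon\big)\le e^{-\gamma n}.
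\]
In this case, if $\pi$ has a finite $p$th moment, then
\[
\sup_{k\ge1}\ d_p(\mu_{k,n},\nu_k)\xrightarrow{P}0,\qquad n\to\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The constants do not depend on $n$, and the initial state in (A) and (B) may be chosen with full knowledge of the graph. The last display makes the convergence of marginals in \cite{FLO} uniform in $k$. Since $\sL_{k,n}$ concentrates, the time-$k$ values of finitely many uniformly chosen vertices are then also asymptotically independent, uniformly in $k$.

The theorem does not cover every model in \cite{FLO}. Assumption [R](2) excludes noiseless real-valued recursions such as PageRank, and [G] asks for more than local convergence. Section~\ref{S.Solutions} shows that neither restriction can simply be dropped once contraction is given up. Our constants come from compactness arguments and are not explicit.
\end{remark}

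Part (A) identifies the stationary behavior with no noise assumption. Stationary distributions exist, because the chain is Feller and its law after one step is at most $M^n\pi^{\otimes n}$. They need not be unique.

\begin{cor}\label{C.Stationary}
Suppose {\rm[R]} and {\rm[G]} hold, and start the chain from any stationary distribution on $G_n$. Then the pairs $(\sH_{0,n},\sL_{0,n})$ are tight. Each of their limits in distribution has the form $(T\sH,T_*\sH)$, for a random measure $\sH$ with $T\sH\stackrel{\mathcal D}{=}\sH$.

In particular, if $\eta^*$ is globally attracting and $\nu=T_*\eta^*$, then $\sd(\sL_{0,n},\nu)\xrightarrow{P}0$. If in addition $\pi$ has a finite $p$th moment, the stationary law $\mu_n=\mathbf E_n[\sL_{0,n}]$ of a uniformly chosen vertex satisfies
\[
d_p(\mu_n,\nu)\xrightarrow{P}0,\qquad n\to\infty.
\]
\end{cor}

For a deterministic finite-state recursion, the corollary applies to the uniform distribution on any periodic orbit, whatever its length.

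\section{Stable solutions to branching recursions}\label{S.Solutions}

Under the hypotheses of \cite{FLO}, condition \eqref{eq:Contraction} makes $T$ a contraction for $d_p$. If [R](2) holds and $\pi$ has a finite $p$th moment, the range of $T$ is $d_p$-bounded, so the solution found there is stable and globally attracting. These two properties can also hold far outside the contractive regime.

\begin{examples}\leavevmode
\begin{enumerate}[label=\arabic*.,leftmargin=5mm]
\item \textit{Kinetic Ising model with excitatory and inhibitory vertices.} Let $\sR=\sV=\{-1,1\}$ and $g(r,\x)=ar$, where under $\upsilon$ the attribute $a$ is a fair sign independent of the degrees. Let $\kappa(\x,\mathbf v)$ have mean $\tanh(\beta(b+\sum_jv_j))$. Then $T\eta$ is uniform for every $\eta$. By Corollary~\ref{C.Stationary}, for all $\beta$ and $b$ the stationary magnetization converges in probability to
\[
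E\tanh\Big(\beta\Big(b+\sum_{j=1}^{\cN_\emptyset}\mathcal V_j\Big)\Big),\qquad \mathcal V_j\text{ i.i.d.\ fair signs}.
\]
The model is not attractive, since half of the vertices are inhibitory. When all degrees are three and $|b|<1$, condition \eqref{eq:Contraction} fails for large $\beta$.

\item \textit{Noisy majority.} Let all in- and out-degrees be three, so that $T$ acts on means by \eqref{eq:Majority}. For $1/6\le\theta\le1/2$, the solution $m=0$ is stable and globally attracting. For $0<\theta<1/6$, the solutions $\pm m_*$ with $m_*^2=(1-6\theta)/(1-2\theta)$ are stable. By Part (C), i.i.d.\ initial votes with positive mean then lead to a magnetization that stays near $m_*$ for an exponentially long time. The same threshold appears in \cite{MMP}, where the connections are drawn afresh in every layer.
\end{enumerate}
\end{examples}

The next examples show the role of each assumption.

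\begin{examples}\leavevmode
\begin{enumerate}[label=\arabic*.,leftmargin=5mm]
\item \textit{Part (B) fails without {\rm[N]}.} Take the configuration model with all degrees equal to two, and let each vertex add its two input bits modulo $2$. Then $\mathbf R^{(k)}=A^k\mathbf r$ for a matrix $A$ over $\mathbb F_2$. Joining the two inbound neighbors of each vertex gives an undirected $2$-regular configuration model, which has $O_P(\log n)$ components. The kernel of $A$ consists of the vectors that are constant on these components.

For fixed $k$, the range of $A^{k+1}$ therefore has codimension $O_P(\log n)$, so it contains a vector with only $O_P(\log n)$ zeros. But $T_*\eta(\{1\})\le1/2$ for every $\eta$. Hence some initial state gives $\Delta_{k,n}\ge1/2-o_P(1)$.

\item \textit{Part (A) fails without {\rm[R](2)}.} On the same graph, identify $\{0,1\}^{\mathbb N}$ with the middle-thirds Cantor set. Let each vertex add its inputs digitwise modulo $2$ and delete the first digit. This update is Lipschitz. The first digits at time $k$ are obtained by applying $A^k$ to the $(k+1)$th digits at time zero. So for any $N$, one initial state makes almost all first digits equal to one at each of the times $2,\dots,N+1$. Then $\Delta_{k,n}\ge1/6-o_P(1)$ for all $1\le k\le N$.

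\item \textit{Local convergence cannot replace {\rm[G]}.} Run noisy majority with $0<\theta<1/6$ on the disjoint union of two $3$-regular configuration models, of sizes $2n/3$ and $n/3$. Start from $+1$ on the first and $-1$ on the second. The local limit is unchanged, but by Part (C) the magnetization stays near $m_*/3$. This is not a fixed point of \eqref{eq:Majority}, so the conclusions of (A) and (B) fail.
\end{enumerate}
\end{examples}

\section{Proofs}\label{S.Proofs}

We first describe the local limits of arbitrary labelings of $G_n$ and prove an entropy inequality for them. We then study the recursion on these limits, with and without noise. Finally, we transfer the conclusions back to the finite graph. Assumptions [R] and [G] are in force throughout.

We write $\KL$ for relative entropy and use its standard properties: the chain rule, data processing, Pinsker's inequality, joint lower semicontinuity, convergence along increasing $\sigma$-algebras, and
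\begin{equation}\label{eq:DV}
E_P[f]\le\KL(P\,|\,P')+\log E_{P'}[e^f].
\end{equation}
The symbol $\omega$ denotes a continuous, concave, nondecreasing function with $\omega(0)=0$. It depends only on $\upsilon$ and $M$, and it may change from line to line.

Let $\cK$ be the convex, weakly compact set of probability measures $m\le M\pi$. The map $m\mapsto m(A)$ is continuous on $\cK$ for every Borel set $A$. We identify $m$ with its density, write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the norms in $L^1(\pi)$ and $L^2(\pi)$, and set $h(m)=\KL(m\,|\,\pi)\in[0,\log M]$. Since $z\log z$ is uniformly continuous on $[0,M]$,
\begin{equation}\label{eq:hCont}
|h(m)-h(m')|\le\omega(\|m-m'\|_1).
\end{equation}

\subsection{Local limits of labeled graphs}

For a Polish space $\mathsf E$, let $\mathbb T(\mathsf E)$ be the space of ordered rooted trees $\tr$ in which each node $u$ has a mark $\x_u$, a label in $\mathsf E$, and $d_u^-$ children. It is Polish under convergence generation by generation. The root is $\emptyset$, and its children are $1,\dots,d_\emptyset^-$. We write $|u|$ for the generation of $u$, $\tr_u$ for the subtree at $u$, and $\cT$ for the marked tree with its labels removed.

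The \emph{unfolding} of a vertex $i$ is the tree of directed walks that end at $i$. For a graph $G$ with labels $\mathbf e\in\mathsf E^n$, let $Q_{G,\mathbf e}$ be the law of the unfolding of a uniformly chosen vertex. For a law $Q$ on trees, $\hat Q$ denotes $Q$ size-biased by $d_\emptyset^+$.

Let $\varpi=\pi\otimes\pi$. For a law $Q$ on $\mathbb T(\sR^2)$, define $Q^\otimes$ as follows. The root mark has the same law as under $Q$. Given this mark, the root label has law $\varpi$, and independently the subtrees $\tr_1,\tr_2,\dots$ are i.i.d.\ with law $\hat Q$.

Fix nested finite partitions of $\sR$ and of $\mathcal S$, indexed by $q\ge1$, that generate the Borel sets, and use the product partitions on $\sR^2$. We write $[\,\cdot\,]_q$ for the cell of a point, and also for the law of the cell under a measure. We choose the cells of $\mathcal S$ to be $\upsilon$-continuity sets. One of them is $*=\{d^-\vee d^+>q\}$, and both degrees are constant on each of the others.

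On $\mathbb T(\sR^2)$, let $\tau_{q,0}$ record the cells of the root mark and the root label. Let $\tau_{q,r+1}$ record $\tau_{q,0}$ and, unless the mark cell is $*$, the list $(\tau_{q,r}(\tr_j))_j$. Each $\tau_{q,r}$ takes finitely many values, and $\sigma(\tau_{q,q})$ increases to the Borel $\sigma$-algebra. Let $\Gamma_q(Q)$ be the relative entropy of the law of $\tau_{q,q}$ under $Q$ with respect to its law under $Q^\otimes$.

\begin{lemma}\label{L.Good}
There are deterministic sets $\mathcal E_n$ with $P((G_n,G_n')\in\mathcal E_n)\to1$ such that the following hold as $n\to\infty$, uniformly over $\mathcal E_n$.
\begin{enumerate}[label=\alph*)]
\item The limits in {\rm[G]} hold, and the empirical in- and out-degrees of both graphs are uniformly integrable.
\item For all $r$ and $\epsilon>0$ there is $\alpha>0$ such that, for large $n$ and in either graph, at most $\epsilon n$ vertices can be reached within $r$ steps from any set of at most $\alpha n$ vertices.
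\item For each $r$, all but $o(n)$ vertices have the same depth-$r$ unfolding in both graphs, with no vertex visited twice.
\item For each $q$, $\ \log\int\exp\big(n\Gamma_q(Q_{G_n',\mathbf z})\big)\,\varpi^{\otimes n}(d\mathbf z)=o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Weak convergence together with convergence of the means gives uniform integrability. This gives (b) by induction on $r$, since a set $A$ has at most $\sum_{i\in A}d_i^+$ outbound neighbors. The remaining claims say that countably many statistics tend to zero. By a diagonal argument, it suffices to show that each does so in probability. We condition on the marks of $G_n'$ and write $l$ for its number of edges.

For (c), explore $G_n'$ backwards from a uniform vertex, matching one half-edge at a time. The probability of returning to a visited vertex within $L$ matchings is at most $L(L+1)\max_id_i^+/(l-L)$, which tends to zero by uniform integrability. The number of matchings needed to reach depth $r$ is tight, by (b) applied to the vertices of large in-degree. Applying (b) to the endpoints of the modified edges completes the proof of (c).

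For (d), let $\mathbf z\sim\varpi^{\otimes n}$ be independent of the matching, and let $C$ bound the number of values of $\tau_{q,q}$. Fix a possible list $\mathbf w=(w_i)$ of the values of $\tau_{q,q}$ at the $n$ unfoldings. Each $w_i$ determines the corresponding value $w_i'$ of $\tau_{q,q-1}$. Let $c_i=[\x_i]_q$, let $\alpha$ be the empirical law of the $w_i$, and let $\beta=l^{-1}\sum_id_i^+\delta_{w_i'}$. Given a mark cell $c$, let $\chi(\cdot\,|\,c)$ be the law under which the label cell has law $[\varpi]_q$ and the entries for the children, if $c\neq *$, are independent with law $\beta$. If $\mathbf w$ occurs, then by the definition of $\Gamma_q$,
\[
\exp\big(n\Gamma_q(Q_{G_n',\mathbf z})\big)=\prod_{i=1}^n\frac{\alpha(w_i\,|\,c_i)}{\chi(w_i\,|\,c_i)}.
\]

For $\mathbf w$ to occur, each $z_i$ must lie in a prescribed cell. Also, each inbound half-edge of a vertex with $c_i\ne*$ must be matched to a vertex $j$ with a prescribed value of $w_j'$. For our fixed list, the values $w_j'$ received by the $l$ inbound half-edges form an i.i.d.\ $\beta$-sample conditioned to have empirical law $\beta$. This empirical law is the most likely of at most $(l+1)^C$ possibilities. Therefore
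\[
P(\mathbf w\text{ occurs})\le(l+1)^C\prod_i\chi(w_i\,|\,c_i).
\]
For each $\alpha$, the products $\prod_i\alpha(w_i\,|\,c_i)$ sum to at most one over all lists, and there are at most $(n+1)^C$ choices of $\alpha$. Hence $E[e^{n\Gamma_q}]\le(l+1)^C(n+1)^C$. Since $\Gamma_q\ge0$, Markov's inequality gives (d).
\end{proof}

From now on all graphs are deterministic and come from $\mathcal E_n$. Let $\cQ(\mathsf E)$ be the set of weak limits of $Q_{G_n,\mathbf e_n}$, over all sequences of such graphs with sizes tending to infinity and over \emph{all} labelings $\mathbf e_n$. By (c), using $G_n'$ gives the same limits.

A diagonal argument shows that $\cQ(\mathsf E)$ is closed. If $\mathsf E$ is compact, every such sequence is tight, by (b) applied to the vertices whose marks lie outside a large compact set. In that case $\cQ(\mathsf E)$ is compact. We write $\cQ=\cQ(\cK)$.

Every $Q\in\cQ(\mathsf E)$ has root mark law $\upsilon$ and satisfies
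\begin{equation}\label{eq:Transport}
E_Q\Big[\sum_{j\le d_\emptyset^-}f(\tr_j)\Big]=E_Q\big[d_\emptyset^+f(\tr)\big],\qquad f\ge0.
\end{equation}
Indeed, this holds on every finite graph. It passes to the limit for bounded continuous $f$ by uniform integrability, and it is then an identity between finite measures. By induction, the law of each subtree $\tr_u$, on the event that $u$ exists, is absolutely continuous with respect to $Q$.

\begin{lemma}\label{L.Factor}
Let $Q\in\cQ(\mathsf E)$ and let $a:\mathbb T(\mathsf E)\to\cK$ be measurable. If each node $u$ is relabeled by $a(\tr_u)$, the resulting law belongs to $\cQ$.
\end{lemma}

\begin{proof}
If $a$ is continuous, label each vertex of the approximating graphs by the value of $a$ at its unfolding. In general, since $\cK$ is convex and compact, $a$ is a limit in $Q$-probability of continuous maps $a_\ell$ into $\cK$. To see this, approximate $a$ by a simple function, and then approximate its indicators by a continuous partition of unity. By absolute continuity, $a_\ell(\tr_u)\to a(\tr_u)$ in probability for every $u$. The claim follows because $\cQ$ is closed.
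\end{proof}

\begin{lemma}\label{L.Conc}
Attach independent random elements to the vertices. Let $f_i\in[0,1]$ depend only on the elements at vertices from which $i$ can be reached within $r$ steps. For each $\epsilon>0$ there is $\gamma=\gamma(r,\epsilon)>0$ such that, for large $n$, both $n^{-1}\sum_if_i$ and $l_n^{-1}\sum_id_i^+f_i$ are within $\epsilon$ of their means with probability at least $1-e^{-\gamma n}$.
\end{lemma}

\begin{proof}
Discard each $i$ that can be reached within $r$ steps from a vertex of out-degree larger than $L$. For large $L$, the discarded terms have total weight at most $\epsilon/2$ in either sum, by Lemma~\ref{L.Good}(a,b). Each random element affects at most $(L+1)^r$ of the remaining terms, and each of these has weight $O(L/n)$. Now apply the bounded differences inequality.
\end{proof}

For $Q\in\cQ$ with labels $m_u$, sample $Z_u=(Y_u,Y_u')\sim m_u\otimes m_u$, independently over the nodes. Let $Q^Z$ be the law of the marked tree labeled by the $Z_u$.

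\begin{lemma}\label{L.Entropy}
For every $Q\in\cQ$ we have $Q^Z\in\cQ(\sR^2)$ and
\[
\KL\big(Q^Z\,|\,(Q^Z)^\otimes\big)\le2E_Q[h(m_\emptyset)].
\]
\end{lemma}

\begin{proof}
Take graphs with labels $(m_i)$ that converge to $Q$, and sample $Z_i\sim m_i\otimes m_i$ independently. Let $f$ be either a function of some $\tau_{q,r}$ or a bounded continuous function of finitely many generations. Its mean under independent sampling on a tree is a $Q$-a.e.\ continuous function on $\mathbb T(\cK)$. By Lemmas~\ref{L.Good}(c) and~\ref{L.Conc}, the integral of $f$ under $Q_{G_n',\mathbf Z}$ converges in probability to its integral under $Q^Z$. The same is true after size-biasing. In particular, $Q^Z\in\cQ(\sR^2)$.

By lower semicontinuity and Fatou's lemma, $\Gamma_q(Q^Z)\le\liminf_nE[\Gamma_q(Q_{G_n',\mathbf Z})]$. Apply \eqref{eq:DV} to the vector of cells $([Z_i]_q)_i$ and use Lemma~\ref{L.Good}(d) to obtain
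\[
E[\Gamma_q(Q_{G_n',\mathbf Z})]\le\frac2n\sum_{i=1}^n\KL\big([m_i]_q\,|\,[\pi]_q\big)+o(1).
\]
The summand is continuous on $\cK$, so the right side converges to $2E_Q[\KL([m_\emptyset]_q\,|\,[\pi]_q)]\le2E_Q[h(m_\emptyset)]$. Let $q\to\infty$.
\end{proof}

If all labels equal $\pi$, the lemma gives $Q^Z=(Q^Z)^\otimes$. This recovers the known fact that, under every limit law, $\cT$ is the delayed Galton-Watson tree of Section~\ref{S.Main}.

\subsection{The recursion on the limits}

For a tree with labels $m_u\in\cK$, define new labels by
\begin{equation}\label{eq:F}
(Fm)_u=\int\kappa\big(\x_u,(g(y_j,\x_{uj}))_{j\le d_u^-}\big)\prod_{j\le d_u^-}m_{uj}(dy_j).
\end{equation}
By [R] and Lemma~\ref{L.Factor}, this relabeling induces a continuous map $\sF:\cQ\to\cQ$. Let $\mu(Q)=E_Q[m_\emptyset]$, and let $\eta(Q)$ be the law of $g(Y_\emptyset,\x_\emptyset)$ under the size-biased version of $Q^Z$. The function
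\[
\Delta(Q)=\sd\big(\eta(\sF Q),T\eta(Q)\big)+\sd\big(\mu(\sF Q),T_*\eta(Q)\big)
\]
is continuous on $\cQ$.

An \emph{orbit} is a random marked tree with labels $m_u^k$, for $k\ge0$ or $k\in\mathbb Z$, such that $m^{k+1}=Fm^k$ and the law $Q^k$ at each time $k$ belongs to $\cQ$. Given an orbit, sample $Z_u^k=(Y_u^k,Y_u'^k)\sim m_u^k\otimes m_u^k$, independently over all nodes and times. Set
\[
W_{s,k}=\big(\cT,\ (Z_u^{k'}:|u|=s,\ k'\ge k)\big).
\]
For $s\ge1$, this variable consists of the root mark and one component of the form $W_{s-1,k}$ for each child of the root. Consider the reference law under which the root mark has law $\upsilon$ and the components are i.i.d.\ with the size-biased law of $W_{s-1,k}$. Let $D_{s,k}$ be the relative entropy of the law of $W_{s,k}$ with respect to this reference law. It is nonincreasing in $k$.

For $s=1$, the messages $g(Y_j^k,\x_j)$ are i.i.d.\ with law $\eta(Q^k)$ under the reference law. Under the true law, feeding them to $\kappa$ produces a sample from $m_\emptyset^{k+1}$. Pinsker's inequality and the integrability of $d_\emptyset^+$ therefore give
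\begin{equation}\label{eq:Pinsker}
\Delta(Q^k)\le\omega(D_{1,k}).
\end{equation}
The next lemma is the main estimate of the paper.

\begin{lemma}\label{L.Key}
For every orbit, every $k$, and all $s\ge1$ and $s'\ge0$,
\[
D_{s,k}\le2E\Big[h(m_\emptyset^k)-h\big(E[m_\emptyset^k\,|\,W_{s',k+1}]\big)\Big]\le2\log M.
\]
\end{lemma}

\begin{proof}
Let $Q=Q^k$ and $\mathscr Z=\sigma(\cT,Z_u^k:u\ne\emptyset)$. Let $D$ be the relative entropy of $Q^Z$ with respect to $(Q^Z)^\otimes$ on $\mathscr Z$. Both marginals of the conditional law of $Z_\emptyset^k$ given $\mathscr Z$ equal $E[m_\emptyset^k|\mathscr Z]$. Its relative entropy with respect to the product $\varpi$ is therefore at least $2h(E[m_\emptyset^k|\mathscr Z])$. The chain rule and Lemma~\ref{L.Entropy} give
\begin{equation}\label{eq:Static}
D\le2E\Big[h(m_\emptyset^k)-h\big(E[m_\emptyset^k\,|\,\mathscr Z]\big)\Big].
\end{equation}

Now run two copies of the original recursion on $\cT$, with fresh independent noises, starting at time $k$ from $(Y_u^k)$ and $(Y_u'^k)$. The pair of values at node $u$ and time $k+r$ uses the initial values exactly $r$ generations below $u$. For $0\le i<r$, it also uses the noises of time $k+r-1-i$ at the nodes $i$ generations below $u$ and on their inbound edges. When $u$ ranges over a single generation, these inputs are disjoint for different $(u,r)$. So, given the orbit, the pairs of values are independent with laws $m_u^{k+r}\otimes m_u^{k+r}$.

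Each of $W_{s,k}$ and $W_{s',k+1}$ can thus be generated from $\mathscr Z$ and independent noise, with the correct joint law with the orbit. For $W_{s,k}$, this is done by applying one mark-preserving kernel independently to the subtrees of the root. That kernel also carries one reference law to the other, so $D_{s,k}\le D$. For $W_{s',k+1}$, convexity of $h$ gives
\[
E\big[h(E[m_\emptyset^k\,|\,W_{s',k+1}])\big]\le E\big[h(E[m_\emptyset^k\,|\,\mathscr Z])\big].
\]
Combining these two bounds with \eqref{eq:Static} proves the lemma.
\end{proof}

\subsection{Recursions with noise}

Fix a marked tree and $s\ge1$. For initial values $\mathbf y=(y_u)_{|u|=s}$, let $K^s(\mathbf y)\in\cK$ be the law of the value of the root after $s$ steps. Under [N], consider the paths from the root to generation $s$. Let $\ell_s$ be the smallest number of nodes in generations $1,\dots,s-1$ with marks outside $\mathcal B$ on such a path, with $\ell_s=\infty$ if there is no such path. Put $\rho_s=(1-\delta)^{\ell_s}$.

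\begin{lemma}\label{L.Forget}
Suppose {\rm[N]} holds. If the coordinates of $\mathbf Y=(Y_u)_{|u|=s}$ are independent, with arbitrary laws, then
\[
E\big\|K^s(\mathbf Y)-E[K^s(\mathbf Y)]\big\|_2^2\le M\rho_s.
\]
Moreover, $\rho_s\to0$ almost surely on the limiting Galton-Watson tree.
\end{lemma}

\begin{proof}
For $|u|<s$, let $Y_u$ be the value of $u$ at time $s-|u|$. For $|u|\le s$, let $\varrho_u\le1$ be the least nonnegative constant such that
\[
\Var\big(E[\phi(Y_u)\,|\,\mathbf Y]\big)\le\varrho_u\Var(\phi(Y_u))\quad\text{for all square-integrable }\phi.
\]
Then $\varrho_u=0$ if the subtree at $u$ does not reach generation $s$. The subtrees of the children of $u$ are independent. So the conditional expectation operator for the vector $(Y_{uj})_j$ is a tensor product of operators, each of which fixes the constants and preserves mean zero. It follows, as in \cite{Wits}, that this vector satisfies the same inequality with constant $\max_j\varrho_{uj}$. Hence $\varrho_u\le\max_j\varrho_{uj}$.

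If $\x_u\notin\mathcal B$, write the kernel from $(Y_{uj})_j$ to $Y_u$ as $P=\delta\pi_{\x_u}+(1-\delta)P'$. With $\lambda$ the law of $(Y_{uj})_j$,
\[
\Var_\lambda(P\phi)=(1-\delta)^2\Var_\lambda(P'\phi)\le(1-\delta)^2\Var_{\lambda P'}(\phi)\le(1-\delta)\Var_{\lambda P}(\phi),
\]
where the last step uses that the variance is concave in the measure. So in this case $\varrho_u\le(1-\delta)\max_j\varrho_{uj}$.

By induction, the vector of children of the root has constant at most $\rho_s$. Apply this to the transition density of the root at a point $y$, and integrate over $\pi(dy)$. Since every element of $\cK$ has squared $L^2$ norm at most $M$, the first claim follows.

If only the nodes with marks in $\mathcal B$ are allowed to reproduce, each non-root node starts a subcritical branching process. So almost surely every infinite ray contains infinitely many marks outside $\mathcal B$. The tree is locally finite, and K\"onig's lemma gives $\ell_s\to\infty$.
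\end{proof}

\begin{theorem}\label{T.Noise}
If {\rm[N]} holds, then $\sup_{Q\in\cQ}\Delta(\sF^kQ)\to0$ as $k\to\infty$.
\end{theorem}

\begin{proof}
The compact sets $\sF^k\cQ$ decrease to a set $\cQ_\infty$ with $\sF\cQ_\infty=\cQ_\infty$. It suffices to show that $\Delta$ vanishes on $\cQ_\infty$. Fix $Q\in\cQ_\infty$. By Kolmogorov's extension theorem, there is an orbit indexed by $\mathbb Z$ with $Q^0=Q$.

Let $W_s=(\cT,(Z_u^k:|u|=s,\ k\in\mathbb Z))$. Let $P_0$ be the law of $W_0$. For $s\ge1$, let $P_s$ be the law under which the root mark has law $\upsilon$ and the components at the children are i.i.d.\ with law $P_{s-1}$. The bound $D_{s,k}\le2\log M$ persists as $k\to-\infty$, and a size-biased law is absolutely continuous with respect to the original one. By induction on $s$, the law of $W_s$ therefore has a density with respect to $P_s$.

Fix $s\ge1$, call this density $f$, and let $f_k=E_{P_s}[f\,|\,W_{s,k+1}]$. By martingale convergence, $E_{P_s}|f-f_k|\to0$ as $k\to-\infty$. Write $\mathbf Y=(Y_u^{k-s})_{|u|=s}$ and $\mathbf Y'=(Y_u'^{k-s})_{|u|=s}$, and define
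\[
b_k=E_{P_s}[K^s(\mathbf Y)\,|\,W_{s,k+1}],\qquad
\psi_k=\big\langle K^s(\mathbf Y)-b_k,\ K^s(\mathbf Y')-b_k\big\rangle_{L^2(\pi)}.
\]
Two elements of $\cK$ are at squared $L^2$ distance at most $2M$, so $|\psi_k|\le2M$. We compute the mean of $\psi_k$ in two ways.

Under $P_s$, the sequences $(Z_u^k)_{k\in\mathbb Z}$ at different nodes of generation $s$ are independent given $\cT$. Hence the coordinates of $\mathbf Y$ are independent given $W_{s,k+1}$. Lemma~\ref{L.Forget} and the Cauchy-Schwarz inequality give $E_{P_s}[\psi_k\,|\,W_{s,k+1}]\le2M\sqrt{\rho_s}$. Under the true law, it follows that
\[
E[\psi_k]\le E_{P_s}[f_k\psi_k]+2M\,E_{P_s}|f-f_k|\le2M\,E[\sqrt{\rho_s}]+o(1),\qquad k\to-\infty.
\]

On the other hand, condition under the true law on the orbit and on $W_{s,k+1}$. Then $K^s(\mathbf Y)$ and $K^s(\mathbf Y')$ are independent, and both have mean $m_\emptyset^k$ by \eqref{eq:F}. Thus
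\[
E[\psi_k]=E\|m_\emptyset^k-b_k\|_2^2\ge E\big\|m_\emptyset^k-E[m_\emptyset^k\,|\,W_{s,k+1}]\big\|_2^2.
\]
Combining these bounds with Lemma~\ref{L.Key} and \eqref{eq:hCont}, we obtain
\[
D_{1,0}\le\limsup_{k\to-\infty}D_{1,k}\le\omega\big(E[\sqrt{\rho_s}]\big).
\]
Letting $s\to\infty$ gives $D_{1,0}=0$, and \eqref{eq:Pinsker} gives $\Delta(Q)=0$.
\end{proof}

\subsection{General recursions}

Without noise, the labels $m^k$ need not be recoverable from the future. We replace them by coarser labels that are recoverable on average and that still almost solve \eqref{eq:F}.

\begin{theorem}\label{T.Cesaro}
We have $\displaystyle\sup_{Q\in\cQ}\frac1N\sum_{k=0}^{N-1}\Delta(\sF^kQ)\to0$ as $N\to\infty$.
\end{theorem}

\begin{proof}
It suffices to prove convergence for each $Q$. Indeed, if uniformity failed, a limit of occupation measures would be an $\sF$-invariant law on the compact set $\cQ$ under which $\Delta$ has positive mean. By dominated convergence, this contradicts convergence for each $Q$.

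Fix $Q\in\cQ$. For a bounded sequence indexed by $k\ge1$, let $\Av_k$ be the limit of its Ces\`aro means along a fixed free ultrafilter. This functional is linear, positive and shift-invariant. Since the ultrafilter is arbitrary, it is enough to show that $\Av_k\Delta(\sF^kQ)=0$.

We work on $\mathbb T(\sR^2)$ under $Q^Z$. For a measurable map $a$ from this space to $\cK$, let $Q[a]$ be the law of the tree relabeled by $a(\tr_u)$. It belongs to $\cQ$ by Lemmas~\ref{L.Factor} and~\ref{L.Entropy}. Let $Fa$ be the map given by \eqref{eq:F} at the root with $m_j=a(\tr_j)$, so that $Q[Fa]=\sF Q[a]$. By \eqref{eq:Transport},
\begin{equation}\label{eq:FLip}
E\|Fa-Fa'\|_1\le E\big[d_\emptyset^+\|a-a'\|_1\big]\le\omega(E\|a-a'\|_1).
\end{equation}
We regard $K^k=K^k((Y_u)_{|u|=k})$ as such a map. Then $K^{k+1}=FK^k$.

\medskip\noindent\textit{Step 1: coarse labels that almost solve the recursion.} Define
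\[
\mathscr H_q=\sigma(\cT,[Z_u]_q:|u|\le q),\qquad
\mathscr H_q^+=\sigma(\cT,[Z_u]_q:|u|\le q+1),
\]
so that $\mathscr H_q\subseteq\mathscr H_q^+\subseteq\mathscr H_{q+1}$. Let $a_q^k=E[K^k\,|\,\mathscr H_q]$. Since \eqref{eq:F} is multilinear and the marks are $\mathscr H_q$-measurable,
\begin{equation}\label{eq:SameMarginals}
\eta(Q[a_q^k])=\eta(\sF^kQ),\qquad\mu(Q[a_q^k])=\mu(\sF^kQ).
\end{equation}
The numbers $e_q=\Av_kE\|a_q^k\|_2^2$ increase to a limit $e_\infty\le M$. Put $\epsilon_q=(e_\infty-e_q)^{1/2}$. By orthogonality of martingale increments, any $\sigma$-algebra $\mathscr H$ with $\mathscr H_q\subseteq\mathscr H\subseteq\mathscr H_{q'}$ for some $q'<\infty$ satisfies
\begin{equation}\label{eq:Energy}
\Av_kE\big\|E[K^k\,|\,\mathscr H]-a_q^k\big\|_1\le\epsilon_q.
\end{equation}

Write $E^\otimes$ for expectation under $(Q^Z)^\otimes$. Under this law the subtrees of the root are independent, and size-biasing does not change conditional expectations given $\mathscr H_q$. Hence $E^\otimes[K^{k+1}\,|\,\mathscr H_q^+]=Fa_q^k$. By Lemma~\ref{L.Entropy}, $Q^Z$ has a density $f$ with respect to $(Q^Z)^\otimes$. With $f_q=E^\otimes[f\,|\,\mathscr H_q^+]$, Bayes' formula gives
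\[
f_q\,\big(E[K^{k+1}\,|\,\mathscr H_q^+]-Fa_q^k\big)=E^\otimes\big[(f-f_q)K^{k+1}\,|\,\mathscr H_q^+\big].
\]
Therefore $E\|E[K^{k+1}|\mathscr H_q^+]-Fa_q^k\|_1\le E^\otimes|f-f_q|$. This bound does not depend on $k$ and tends to zero as $q\to\infty$. Together with \eqref{eq:Energy}, it proves the case $r=1$ of
\begin{equation}\label{eq:AlmostOrbit}
\lim_{q\to\infty}\Av_kE\big\|a_q^{k+r}-F^ra_q^k\big\|_1=0,\qquad r\ge1.
\end{equation}
The general case follows by induction from \eqref{eq:FLip}.

\medskip\noindent\textit{Step 2: the coarse labels carry sublinear information.} Given maps $b_1,\dots,b_r$ into $\cK$, sample $U_i\sim b_i(\tr)$ independently given $\tr$. The conditional mutual information between $(U_1,\dots,U_r)$ and $\tr$ given $\cT$ is
\[
J(b_1,\dots,b_r)=\sum_{i=1}^rE[h(b_i)]-E\Big[\KL\big(E[b_1\otimes\dots\otimes b_r\,|\,\cT]\,\big|\,\pi^{\otimes r}\big)\Big].
\]
All densities here are bounded by $M^r$. As in \eqref{eq:hCont}, for fixed $r$ the functional $J$ is uniformly continuous for the distances $E\|b_i-b_i'\|_1$. By \eqref{eq:Energy}, the limit
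\[
j(r)=\lim_{q\to\infty}\Av_kJ(a_q^{k+1},\dots,a_q^{k+r})
\]
exists. It is nonnegative and nondecreasing in $r$.

Given $\cT$, the $\sigma$-algebra $\mathscr H_q$ has a finite number $N_q$ of atoms. For $q'\ge q$, split the information into the part about $\mathscr H_q$ and the rest. Using the conditional independence of the $U_i$ for the second part, we get
\[
J(a_{q'}^{k+1},\dots,a_{q'}^{k+r})\le E[\log N_q\wedge r\log M]+\sum_{i=1}^rE\big[h(a_{q'}^{k+i})-h(a_q^{k+i})\big].
\]
By \eqref{eq:hCont} and \eqref{eq:Energy}, $j(r)\le E[\log N_q\wedge r\log M]+r\,\omega(\epsilon_q)$. Divide by $r$, let $r\to\infty$ using dominated convergence, and then let $q\to\infty$. This gives $j(r)/r\to0$, so
\begin{equation}\label{eq:ZeroRate}
\inf_r\,\big(j(r+1)-j(r)\big)=0.
\end{equation}

\medskip\noindent\textit{Step 3: conclusion.} Apply Lemma~\ref{L.Key} with $s=1$ and $s'=0$ to the orbit started from $Q[a_q^k]$. Its root labels are $b_i=F^ia_q^k$ for $i\ge0$. Conditioning on less information only weakens the bound, so
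\begin{align*}
D_{1,0}&\le2E\big[h(b_0)-h(E[b_0\,|\,\cT,U_1,\dots,U_r])\big]\\
&=2\big(J(b_0,\dots,b_r)-J(b_1,\dots,b_r)\big),
\end{align*}
where the equality is the chain rule. By \eqref{eq:Pinsker}, \eqref{eq:AlmostOrbit} and the shift-invariance of $\Av_k$,
\[
\limsup_{q\to\infty}\Av_k\Delta(Q[a_q^k])\le\omega\big(j(r+1)-j(r)\big).
\]
The left side is therefore zero, by \eqref{eq:ZeroRate}. Finally, \eqref{eq:SameMarginals} at times $k$ and $k+1$ gives
\[
\big|\Delta(\sF^kQ)-\Delta(Q[a_q^k])\big|\le\omega\big(E\|a_q^{k+1}-Fa_q^k\|_1\big).
\]
Another use of \eqref{eq:AlmostOrbit} yields $\Av_k\Delta(\sF^kQ)=0$.
\end{proof}

\subsection{Back to the finite graph}

We say that random elements converge \emph{exponentially fast} to a point if, for each neighborhood of the point, there is $\gamma>0$ such that they lie outside it with probability at most $e^{-\gamma n}$ for large $n$.

\begin{lemma}\label{L.Transfer}
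Consider a sequence of graphs from $\mathcal E_n$ with deterministic initial states. Let $m_i\in\cK$ be the law of $R_i^{(1)}$, and suppose that $Q_{G_n,\mathbf m}\to Q$. Then for each $k\ge1$, $\Delta_{k,n}\to\Delta(\sF^{k-1}Q)$ exponentially fast.

If instead the initial values are i.i.d.\ with law $\mu_0$, then for each $k\ge0$, $(\sH_{k,n},\sL_{k,n})\to(\eta_k,\nu_k)$ exponentially fast, uniformly over $\mathcal E_n$.
\end{lemma}

\begin{proof}
In the first case the $R_i^{(1)}$ are independent. If the depth-$k$ unfolding of $i$ visits no vertex twice, the law of $R_i^{(k)}$ is $(F^{k-1}m)_\emptyset$ evaluated on that unfolding. This is a continuous function of the unfolding. By Lemma~\ref{L.Good}(a,c), the means of $\sH_{k,n}$ and $\sL_{k,n}$ converge to $\eta(\sF^{k-1}Q)$ and $\mu(\sF^{k-1}Q)$. A basic weak neighborhood involves finitely many bounded continuous functions, so Lemma~\ref{L.Conc} shows that $\sH_{k,n}$ and $\sL_{k,n}$ converge exponentially fast. The claim for $\Delta_{k,n}$ follows from the continuity of $T$ and $T_*$.

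In the second case, the law of $R_i^{(k)}$ at such a vertex is a continuous function of the marked unfolding. The law of the marked unfolding converges to that of the Galton-Watson tree along every sequence of graphs from $\mathcal E_n$. So the means converge uniformly to $\eta_k$ and $\nu_k$, and Lemma~\ref{L.Conc} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}]
We prove the bounds for all graphs from $\mathcal E_n$ with $n$ large.

(A) By Theorem~\ref{T.Cesaro}, we can choose $N$ so that the supremum there is smaller than $\epsilon$. Suppose the bound in (A) fails along a sequence of graphs and initial states. By tightness, we may assume that $Q_{G_n,\mathbf m}$ converges to some $Q\in\cQ$. Lemma~\ref{L.Transfer} then contradicts the choice of $N$.

(B) By Theorem~\ref{T.Noise}, we can choose $k_0$ with $\sup_Q\Delta(\sF^{k_0-1}Q)<\epsilon$. If no $\gamma$ worked for $k=k_0$, there would be a sequence of graphs and initial states with $n^{-1}\log\mathbf P_n^{\mathbf r}(\Delta_{k_0,n}>\epsilon)\to0$. Along a convergent subsequence, this contradicts Lemma~\ref{L.Transfer}. The bound for $k>k_0$ follows from the Markov property at time $k-k_0$.

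(C) The range of $T$ lies in the compact set $\mathcal C$ of laws that are at most $M$ times the law of $g(Y,\X_1)$, where $Y\sim\pi$ is independent of $\X_1$. Call $(\vartheta_i)$ an \emph{$\alpha$-chain} if $\sd(\vartheta_{i+1},T\vartheta_i)\le\alpha$ for all $i$. By continuity and compactness, $\sd(T\vartheta,T\vartheta')\to0$ uniformly as $\sd(\vartheta,\vartheta')\to0$ with $\vartheta'\in\mathcal C$. By induction, for all $r$ and $\beta>0$ there is $\alpha>0$ such that every $\alpha$-chain satisfies
\begin{equation}\label{eq:Shadow}
\sd(\vartheta_i,T^i\vartheta_0)\le\beta/2,\qquad0\le i\le r.
\end{equation}

Let $B(\beta)$ be the open ball of radius $\beta$ around $\eta^*$. Choose $\epsilon'$ so that $T_*B(\epsilon')$ has diameter at most $\epsilon/2$. Then
\begin{equation}\label{eq:Finish}
\sH_{k,n},\eta_k\in B(\epsilon')\ \text{ and }\ \Delta_{k,n}\le\epsilon/2
\quad\Longrightarrow\quad\sd(\sL_{k+1,n},\nu_{k+1})\le\epsilon.
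\end{equation}
By stability and continuity, there are $\beta\le\epsilon'/2$ and $r\ge1$ such that $T^iB(\beta)\subseteq B(\epsilon'/2)$ for all $i$ and $T^rB(\beta)\subseteq B(\beta/2)$. Take $\alpha\le\epsilon/2$ as in \eqref{eq:Shadow}. An $\alpha$-chain that starts in $B(\beta)$ returns there every $r$ steps and never leaves $B(\epsilon')$.

Let $k_0$ be given by Part (B) with tolerance $\alpha$, and choose $k_1\ge k_0$ with $\eta_{k_1}\in B(\beta)$. By Lemma~\ref{L.Transfer}, outside an event of exponentially small probability we have $\sH_{k_1,n}\in B(\beta)$ and $\sd(\sL_{k,n},\nu_k)\le\epsilon$ for all $k\le k_1$. If $\gamma$ is small enough, Part (B) and a union bound show that $\Delta_{k,n}\le\alpha$ for all $k_1\le k\le e^{\gamma n}$, again outside an event of exponentially small probability. The $\sH_{k,n}$ then form an $\alpha$-chain over this range, and \eqref{eq:Finish} gives the first claim.

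Suppose now that $\eta^*$ is also globally attracting. Let $U$ be an open neighborhood of $\eta^*$ on which $T^k$ converges uniformly. Finitely many of the open sets $T^{-i}U$ cover $\mathcal C$, so $T^k\eta\to\eta^*$ uniformly over all $\eta$. Choose a new $r$ so that the range of $T^r$ lies in $B(\beta/2)$, and choose $\alpha\le\epsilon/2$ and $k_0$ accordingly. For $k\ge k_0+r$, the hypotheses of \eqref{eq:Finish} hold as soon as $\Delta_{i,n}\le\alpha$ for $k-r\le i\le k$. By Part (B), this fails with exponentially small probability, uniformly in $k$. Lemma~\ref{L.Transfer} covers the finitely many earlier times, which proves the second claim.

By convexity, $\sd(\mu_{k,n},\nu_k)\le\mathbf E_n[\sd(\sL_{k,n},\nu_k)]$, so $\sup_k\sd(\mu_{k,n},\nu_k)\xrightarrow{P}0$. For $k\ge1$, both measures lie in $\cK$. If $\pi$ has a finite $p$th moment, then $|y|^p$ is uniformly integrable over $\cK$. The metrics $d_p$ and $\sd$ then induce the same topology on this compact set, so they are uniformly equivalent there. This gives the last claim.
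\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.Stationary}]
Under a stationary distribution, each $R_i^{(0)}$ has law at most $M\pi$ given the graph. With Lemma~\ref{L.Good}(a) and the continuity of $g$, this gives tightness. Stationarity and Theorem~\ref{T.Main}(A) give $\Delta_{0,n}\xrightarrow{P}0$.

If $\sH_{0,n}\Rightarrow\sH$ along a subsequence, it follows that $(\sH_{1,n},\sL_{1,n})\Rightarrow(T\sH,T_*\sH)$. The pair $(\sH_{1,n},\sL_{1,n})$ has the same law as $(\sH_{0,n},\sL_{0,n})$, which proves the first statement. If $\eta^*$ is globally attracting, then $\sH\stackrel{\mathcal D}{=}T^k\sH\to\eta^*$, so $\sH=\eta^*$ almost surely. The convergence in $d_p$ follows as at the end of the previous proof.
\end{proof}

\section*{Appendix}

We verify Assumption [G] for rank-1 inhomogeneous random digraphs. Suppose each attribute includes two nonnegative coordinates $(w_i^-,w_i^+)$. Assume that, in probability, the empirical law of the attributes converges weakly to a deterministic law, and the empirical means of $w^\pm$ converge to the means $\bar w^\pm\in(0,\infty)$ of that law. Fix $\theta>0$ and put $r_{ij}=w_i^+w_j^-/(\theta n)$. Given the attributes, let the edges $i\to j$ with $i\ne j$ be present independently with probabilities $p_{ij}$, where
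\[
\sum_{i\ne j}|p_{ij}-r_{ij}|=o_P(n).
\]
Number the inbound edges of each vertex uniformly at random.

The weights are uniformly integrable, so $\max_iw_i^\pm=o_P(n)$ and $\sum_ir_{ii}=o_P(n)$. Truncating the weights also gives $\sum_{i,j}(r_{ij}\wedge r_{ij}^2)=o_P(n)$. The displayed condition therefore holds when $p_{ij}$ is $1\wedge r_{ij}$, $1-e^{-r_{ij}}$ or $r_{ij}/(1+r_{ij})$. These choices give the Chung-Lu, Norros-Reittu and generalized random graphs, and constant weights give the Erd\H os-R\'enyi graph.

Let $G_n'$ have independent Poisson$(r_{ij})$ numbers $e_{ij}$ of edges from $i$ to $j$, also numbered at random. Given the attributes and the degrees, the probability of $(e_{ij})$ is proportional to $\prod_{i,j}1/e_{ij}!$. This is the law of the directed configuration model.

Apart from loops, the in- and out-degrees of vertex $i$ are independent Poisson variables with means $w_i^-(\bar w^+/\theta+o_P(1))$ and $w_i^+(\bar w^-/\theta+o_P(1))$. The degrees of two vertices become independent once the edges between them are removed. Chebyshev's inequality then shows that the empirical law of the marks converges to the corresponding mixed Poisson law. The average degree converges to $\bar w^-\bar w^+/\theta$, which is the mean of both limiting degrees. This proves [G](1).

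Finally, couple the indicator of each edge of $G_n$ optimally with $1(e_{ij}\ge1)$. Its expected absolute difference from $e_{ij}$ is at most $|p_{ij}-r_{ij}|+2(r_{ij}\wedge r_{ij}^2)$. Summing over $i\ne j$ and adding the loops gives [G](2).

\end{document}
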